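\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\N}{{\cal N}}
\newcommand{\C}{{\cal C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\Large\bf Transport along Null Curves:\\[2mm]
Uniqueness and the Limit of Fermi Transport}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Samuel and Nityananda proposed a rule, $K$ transport, for carrying
polarisation vectors along non-geodesic null curves in four dimensions. We
prove that in every space-time of dimension $d\ge4$ it is the only local
covariant law which contains no length scale and depends on the curve and the
metric with H\"older exponent greater than $1/2$. At exponent $1/2$ uniqueness
fails. We then derive the law from Fermi transport. Along any timelike curve at
$C^3$ distance $\delta$ from the null curve, Fermi transport is $K$ transport
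combined with one rapid rotation in a known plane, up to an error of order
$\delta^{1/2}$. This rate is optimal, and $C^2$ closeness is not enough. We also
show that (i) the law is integrable only for $d=4$, (ii) it extends through
points where the acceleration vanishes to finite order, and (iii) no Lorentz
covariant law whatever has an invertible limit at a null geodesic.

\section{Introduction}

A torque-free gyroscope on an accelerated timelike world line keeps its spin
Fermi transported. The Fermi equation has the squared length of the tangent
vector in its denominator, and so says nothing about null curves. Samuel and
Nityananda \cite{SN} filled this gap in four dimensions with a law for
polarisation vectors, which they called $K$ transport. They obtained it from the
geometry of null directions, and found that it is integrable and that it becomes
singular as the curve tends to a geodesic.

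Serret--Frenet frames for null curves go back to Castagnino \cite{Cas} and Bonnor
\cite{Bon}, and have been extended to all dimensions \cite{FGL}. Bini, Geralico
and Jantzen \cite{BGJ} used the four dimensional frame to discuss a null analogue
of Fermi transport, and showed that it reduces to $K$ transport on polarisation
vectors. These works construct a rule by analogy with the timelike case. As far
as we know, two basic questions have remained unanswered. Could a different rule
serve equally well? And does $K$ transport describe a gyroscope which moves at
nearly the speed of light? In this paper we settle both, for curved space-times
of any dimension $d\ge4$.

Section 2 reviews $K$ transport in a form suited to any dimension. In section 3
we prove that it is unique, and in section 4 we extract it from Fermi transport.
Section 5 continues the law through isolated geodesic points. Section 6 shows
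that the singular geodesic limit is shared by every covariant law. We conclude in
section 7.

\section{Review of $K$ Transport}

Let $({\cal M},g)$ be a smooth, oriented and time oriented space-time of
dimension $d\ge4$ and signature $(+,-,\dots,-)$. Let $\N$ be a smooth future
directed null curve $x(\tau)$ with tangent $l$. Dots denote covariant derivatives
along the curve. Until section 5, $\N$ is nowhere geodesic, which means that
$\dot l\wedge l\ne0$. Then $\dot l$ is spacelike, $l\cdot\dot l=0$ and
$l\cdot\ddot l=-\dot l\cdot\dot l$.

A polarisation vector is a vector orthogonal to $l$, taken modulo $l$. The
polarisation vectors at $x(\tau)$ form a $(d-2)$ dimensional space $P_\tau$ with
Euclidean norm $|v|^2=-v\cdot v$. The law of \cite{SN} is
\begin{equation}
\dot v=\frac{(\dot l\cdot v)\,\ddot l-(\ddot l\cdot v)\,\dot l}
{\dot l\cdot\dot l}.
\label{K}
\end{equation}
This formula makes sense for every $d$ and has the following elementary
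properties.

\begin{enumerate}
\item The operator on the right is antisymmetric, and both $l$ and
$\dot l/|\dot l|$ solve (\ref{K}). Hence (\ref{K}) defines isometries $K$ between
the spaces $P_\tau$, and these preserve the direction of the acceleration.

\item Let $v(\tau)$ be orthogonal to both $l$ and $\dot l$. Its class is $K$
transported if and only if $\dot v$ lies in the span of $l$ and $\dot l$.
Necessity is clear from (\ref{K}). Conversely, if $\dot v=c_1l+c_2\dot l$,
differentiating $v\cdot\dot l=0$ gives
$c_2=-\ddot l\cdot v/(\dot l\cdot\dot l)$, and so $v-(\int c_1d\tau)\,l$ solves
(\ref{K}).

\item The first two properties determine $K$. They show that it is independent of
the parametrisation, and unchanged when $g$ is multiplied by a positive constant.
\end{enumerate}

It is useful to have a $K$ transported frame. Take components in an orthonormal
frame which is parallel along $\N$, and write $l=l^0(1,n)$. Here $n$ is a unit
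vector in $\mathbb R^{d-1}$, whose Euclidean product we write $\ip{\ }{\ }$. Put
$\kappa=|\dot n|>0$ and $e=\dot n/\kappa$. Complete $n,e$ to an orthonormal basis
with vectors $f_1,\dots,f_{d-3}$ at one point, and propagate these by
$\dot f_i=-\ip{\dot e}{f_i}e$, in the manner of Bishop \cite{Bis}. The basis stays
orthonormal and obeys
\begin{equation}
\dot n=\kappa e,\qquad \dot e=-\kappa n+\sum_iw_if_i,\qquad \dot f_i=-w_ie,
\label{frame}
\end{equation}
where $w_i=\ip{\dot e}{f_i}$. Since $\dot l$ is $l^0\kappa\,(0,e)$ modulo $l$,
properties 1 and 2 show that the classes of $(0,e)$ and $(0,f_i)$ are $K$
transported. For $d=4$ this is the Serret--Frenet description given in \cite{SN}.

\section{Uniqueness of the Transport Law}

We first say what we mean by a transport law. A {\it segment} is a compact
embedded arc of a nowhere geodesic null curve, in any $d$ dimensional space-time.
A {\it law} $T$ assigns to each segment an invertible linear map from the initial
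to the final polarisation space. We do not assume that $T$ comes from a
differential equation, or that it preserves lengths, or that it respects parity.
We ask for the following.

\begin{enumerate}
\item[(a)] {\it Composition.} If a segment is cut in two, its map is the product
of the maps of the pieces.

\item[(b)] {\it Local covariance.} $T$ is independent of the parametrisation. It
commutes with any isometry between neighbourhoods of two segments which takes one
segment to the other and preserves orientation and time orientation.

\item[(c)] {\it No length scale.} $T$ is unchanged when $g$ is multiplied by a
positive constant.
\end{enumerate}

We also need some regularity, but only near one particular segment. Write the
flat metric as $\eta=2\,du\,dz-\sum_{i=1}^{d-2}(dy^i)^2$, and consider the null
cubic \cite{Bon}
\begin{equation}
x_*(s):\qquad u=s,\quad y^1=s^2/2,\quad y^2=\dots=y^{d-2}=0,\quad z=s^3/6 .
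\label{cubic}
\end{equation}
Fix a closed coordinate ball $B$ with the arc $0\le s\le1$ in its interior. If a
metric $g$ and a segment $x:[0,1]\to B$ are close to $\eta$ and $x_*$, each
polarisation vector has a unique representative with $v^u=0$. We label it by the
$d-2$ components $v^i$ of this representative. These determine it, since $v^z$ is
fixed by $v\cdot l=0$. In these labels $T$ is a matrix $M(g,x)$.

\begin{enumerate}
\item[(d)] {\it Regularity with exponent $\alpha\in(0,1]$.} There are constants
$k$ and $C$ such that, for all small $\delta$,
\[
\|g-\eta\|_{C^k(B)}+\|x-x_*\|_{C^k}\le\delta
\quad\Longrightarrow\quad
|M(g,x)-M(\eta,x_*)|\le C\delta^\alpha .
\]
\end{enumerate}

Consider any law $\dot v=\Omega v$ in which $\Omega$ is a continuously
differentiable function of finitely many derivatives of the curve and the metric.
By Gronwall's inequality it satisfies (d) with $\alpha=1$. This includes $K$, as
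well as laws with couplings to the curvature and its derivatives.

\begin{result}\label{unique}
In every dimension $d\ge4$, $K$ transport is the only law which satisfies
(a)--(d) with $\alpha>1/2$. There are infinitely many laws which satisfy (a)--(d)
with $\alpha=1/2$.
\end{result}

We show that symmetry fixes $T$ on the cubic, and that every short segment is a
cubic to high accuracy. Scaling arguments of this kind are familiar from the
theory of natural tensors \cite{Eps}. The anisotropic magnification that we use
is modelled on Penrose's plane wave limit \cite{Pen}, with different weights.

{\it The cubic.} Consider the maps
\begin{equation}
S_h:(u,y^i,z)\mapsto(hu,h^2y^i,h^3z),\qquad h>0 .
\end{equation}
They multiply $\eta$ by $h^4$, send $x_*(s)$ to $x_*(hs)$, and multiply all labels
by $h^2$. Consider also the isometry of $\eta$
\begin{equation}
(u,y^1,z)\mapsto(u+1,\ y^1+u+\tfrac12,\ z+y^1+\tfrac12u+\tfrac16),
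\end{equation}
with the other $y^i$ fixed. It sends $x_*(s)$ to $x_*(s+1)$ and leaves labels
unchanged. By (b) and (c), the arcs $[0,1]$, $[1,2]$ and $[0,2]$ of the cubic
therefore all have the same matrix $M$. By (a), $M^2=M$. As $M$ is invertible,
\begin{equation}
M(\eta,x_*)=1 .
\label{Mone}
\end{equation}
This holds for $T$, and equally for $K$.

{\it Short segments.} Take any segment and parametrise it by pseudo-arclength
$\sigma\in[0,L]$, defined by $\dot l\cdot\dot l=-1$. Then $l\cdot\ddot l=1$ and
$\dot l\cdot\ddot l=0$. The vector
$\nu=\ddot l-\frac12(\ddot l\cdot\ddot l)\,l$ is null, with $\nu\cdot l=1$ and
$\nu\cdot\dot l=0$. At a point $x(\sigma_0)$ choose positively oriented Riemann
normal coordinates $X=(u,y^i,z)$ such that, at the origin,
\[
g=\eta,\qquad \partial_u=l,\qquad \partial_{y^1}=\dot l,\qquad \partial_z=\nu .
\]
Magnify the metric and the piece $[\sigma_0,\sigma_0+h]$ of the curve by setting
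\begin{equation}
g_h=h^{-4}S_h^*g,\qquad x_h(s)=S_h^{-1}x(\sigma_0+hs),\quad 0\le s\le1 .
\end{equation}
We claim that for every $k$,
\begin{equation}
\|g_h-\eta\|_{C^k(B)}+\|x_h-x_*\|_{C^k}=O(h^2).
\label{magnify}
\end{equation}
The estimates below use only Taylor's theorem, so by compactness they are uniform
in $\sigma_0$.

We begin with the metric. Give $u,y^i,z$ the weights $1,2,3$, write $[a]$ for the
weight of the coordinate $X^a$, and put $q_{ab}=g_{ab}-\eta_{ab}$. Then
\[
(g_h-\eta)_{ab}(X)=h^{[a]+[b]-4}\,q_{ab}(S_hX).
\]
It is enough to show that every monomial in the Taylor series of $q_{ab}$ has
weight at least $6-[a]-[b]$. In normal coordinates these monomials have degree at
least two, and hence weight at least two. The only possible offenders are thus
$u^2$ in $q_{uy^i}$, and $u^2$, $u^3$, $uy^i$ in $q_{uu}$. Now the Gauss lemma
says that $q_{ab}X^b=0$. On the $u$ axis this gives $q_{au}=0$, which removes the
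pure powers of $u$. The coefficient of $u^2y^i$ in $q_{ub}X^b=0$ then removes
$uy^i$ from $q_{uu}$.

We turn to the curve. The Christoffel symbols and their totally symmetrised first
derivatives vanish at the origin. The first three coordinate derivatives of the
curve there are therefore $l$, $\dot l$ and $\ddot l$, and along
$x(\sigma_0+s)$ we have
\[
u=s+O(s^3),\quad y^1=\tfrac12s^2+O(s^4),\quad y^i=O(s^4)\ \ (i\ge2),\quad
z=\tfrac16s^3+O(s^4).
\]
So the $u$ and $y^i$ components of $x_h-x_*$ are $O(h^2)$ in every $C^k$, and the
$z$ component is $O(h)$. To improve the last estimate we use the fact that $x_h$
is null for $g_h$. With primes for $d/ds$, this gives
\[
2u_h'z_h'=\sum_i(y_h^i{}')^2+O(h^2).
\]
Hence $z_h'=s^2/2+O(h^2)$ in every $C^k$. Since $z_h(0)=0$, this proves
(\ref{magnify}).

By (b) and (c), the matrix of $T$ on the short piece is $M(g_h,x_h)$. By (d),
(\ref{Mone}) and (\ref{magnify}) it is $1+O(h^{2\alpha})$. In the same way the
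matrix of $K$ is $1+O(h^2)$. The labels are orthonormal at $\sigma_0$, so on
$P_{\sigma_0}$ we have
\begin{equation}
|K^{-1}T-1|\le C'h^{2\alpha}.
\label{short}
\end{equation}

{\it Long segments.} Cut $[0,L]$ into $m$ pieces of length $h=L/m$. By (a), the
map $K^{-1}T$ of the whole segment is a product of $m$ maps obeying (\ref{short}),
each conjugated by an isometry $K$. Therefore
\begin{equation}
|K^{-1}T-1|\le\big(1+C'(L/m)^{2\alpha}\big)^m-1 .
\end{equation}
If $\alpha>1/2$ the right side tends to zero as $m\to\infty$, and so $T=K$.

{\it The exponent $1/2$.} In the pseudo-arclength parameter,
$l\cdot\dddot l=-\dot l\cdot\ddot l=0$. Thus $\dddot l$ defines a polarisation
vector $J$. For any real $\lambda$, add to the equation for $K$ transport on
$P_\sigma$ the term
\begin{equation}
\lambda\,|J|^{-1/2}\big[(\dot l\cdot v)\,J-(J\cdot v)\,\dot l\,\big],
\label{other}
\end{equation}
taken as zero where $J=0$. This term is continuous and antisymmetric, so it
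defines a length preserving law obeying (a) and (b). Under $g\to cg$, the
quantities $d\sigma$, $\dot l$, $J$, $|J|$ are multiplied by $c^{1/4}$,
$c^{-1/2}$, $c^{-1}$, $c^{-1/2}$. The product of (\ref{other}) with $d\sigma$ is
then unchanged, which is (c). On the cubic $J=0$. Hence (\ref{other}) is
$O(\delta^{1/2})$ in the situation of (d), once $k$ is large enough.

Finally, (\ref{other}) does not vanish identically. In flat space take
\begin{equation}
l=(l^u,l^i,l^z)=(1,\,Y,\,\tfrac12|Y|^2),
\label{Ycurve}
\end{equation}
with $\dot Y=e^{i\theta(\sigma)}$ in the complex $y^1y^2$ plane. The labels of
$\dot l$ and $J$ are $e^{i\theta}$ and $(i\ddot\theta-\dot\theta^2)e^{i\theta}$,
which are not parallel where $\ddot\theta\ne0$. Different values of $\lambda$
therefore give different laws. This completes the proof of Result \ref{unique}.

Uniqueness also decides which dimensions admit an integrable law. For $d=4$ an
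oriented orthonormal frame of $P_\tau$ is fixed by the direction of the
acceleration, and so $K$ is integrable, as found in \cite{SN}. For $d\ge5$ it is
not. In Minkowski space take $l=(1,n)$ with
\[
n=(\cos\vartheta\,e^{i\tau},\ \sin\vartheta\,e^{2i\tau})
\in\mathbb C^2=\mathbb R^4,\qquad 0<\vartheta<\pi/2 .
\]
This null curve is invariant under time translation by $2\pi$, so any frame built
from its local properties is periodic. We have
$\kappa^2=\cos^2\vartheta+4\sin^2\vartheta$. The vectors
\[
F_1=(-\sin\vartheta\,e^{i\tau},\ \cos\vartheta\,e^{2i\tau}),\qquad
F_2=\kappa^{-1}(-2i\sin\vartheta\,e^{i\tau},\ i\cos\vartheta\,e^{2i\tau})
\]
are periodic, orthonormal and orthogonal to $n$ and $e$, and
$\ip{\dot F_1}{F_2}=2/\kappa$. By (\ref{frame}), $K$ transport through one period
rotates their plane by $-4\pi/\kappa$. As $\kappa$ runs from $1$ to $2$, every
nontrivial rotation of the plane occurs. (For $d=5$ this angle is the total
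torsion of a curve on the celestial three-sphere, a conformal invariant modulo
$2\pi$ \cite{BW}.) Thus no law satisfying (a)--(d) with $\alpha>1/2$ is integrable
when $d\ge5$.

\section{Relation to Fermi Transport}

Let $\N$ be a segment with $0\le\tau\le L$. Let $\C$ be a timelike curve on the
same interval, with tangent $t$, whose distance from $\N$ in the $C^3$ norm is at
most $\delta$. Distances are measured in a fixed finite set of charts. We assume
nothing else about $\C$. Throughout, $\delta$ is small, and the constants in our
estimates depend only on $\N$, the metric and the charts.

Carry an orthonormal frame by parallel transport along each curve, starting from
frames which differ by $O(\delta)$. In these frames write
\[
l=l^0(1,n_0),\qquad t=t^0(1,\beta n),\qquad \gamma=(1-\beta^2)^{-1/2},
\]
with $n_0$ and $n$ unit vectors. The frames solve linear equations whose
coefficients depend smoothly on position and velocity. It follows that
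\begin{equation}
\|n-n_0\|_{C^2}=O(\delta),\qquad \|1-\beta^2\|_{C^2}=O(\delta).
\label{close}
\end{equation}
We form the frame (\ref{frame}) for both $n$ and $n_0$, with initial values
differing by $O(\delta)$. Quantities belonging to $\N$ carry a subscript $0$. By
(\ref{close}) the two frames differ by $O(\delta)$ throughout, and
$w-w_0=O(\delta)$. Also $\kappa$ is bounded away from zero and $\dot\kappa$ is
bounded.

A unit spin vector orthogonal to $t$ can be written as
\begin{equation}
s=a\,\gamma(\beta,n)+(0,\zeta),\qquad \zeta=b\,e+\sum_i\xi_if_i,
\label{spin}
\end{equation}
with $a^2+b^2+|\xi|^2=1$. Here $a$ is the longitudinal component. Under $K$
transport the transverse components $b$ and $\xi$ would stay constant. The
behaviour under Fermi transport is as follows.

\begin{result}\label{limit}
Let $s$ be Fermi transported along $\C$. Put $Z=a+ib$ and
$\phi(\tau)=\int_0^\tau\gamma\kappa\,d\tau'$. Then, uniformly on $[0,L]$,
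\begin{equation}
\xi(\tau)=\xi(0)+O(\delta^{1/2}),\qquad
Z(\tau)=e^{-i\phi(\tau)}Z(0)+O(\delta^{1/2}).
\label{main}
\end{equation}
The exponent $1/2$ cannot be increased. If the timelike curves converge to $\N$
only in $C^2$, then $\xi(L)-\xi(0)$ need not tend to zero.
\end{result}

This is an adiabatic theorem, and the integration by parts below is the usual one
\cite{Kato}. Adiabatic invariants of spin motion are also well known in
accelerator physics \cite{HDE}. The difficulty here is that the fast frequency
$\gamma\kappa$ belongs to an arbitrary curve and may vary wildly. We will see that
(\ref{close}) gives just enough control.

{\it The equations of motion.} Fermi transport requires that $\dot s$ be parallel
to $t$. Modulo $t$, the derivative of $\gamma(\beta,n)$ is $\gamma(0,\dot n)$, and
$(0,n)$ equals $\gamma^2(\beta,n)$. Let $\dot\zeta_\perp$ be the part of
$\dot\zeta$ orthogonal to $n$. Differentiating (\ref{spin}) gives
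\[
\dot a=\gamma\ip{\dot n}{\zeta},\qquad \dot\zeta_\perp=-\gamma a\,\dot n .
\]
For the rest frame spin $\Sigma=an+\zeta$ this is the Thomas precession equation
\begin{equation}
\dot\Sigma=(\gamma-1)\big(\ip{\dot n}{\Sigma}\,n-\ip{n}{\Sigma}\,\dot n\big).
\label{Thomas}
\end{equation}
In the frame (\ref{frame}) it reads
\begin{equation}
\dot a=\gamma\kappa\,b,\qquad \dot b=-\gamma\kappa\,a+\ip{w}{\xi},\qquad
\dot\xi=-b\,w .
\label{abxi}
\end{equation}
We remove the fast rotation by setting $W=e^{i\phi}Z$, and find
\begin{equation}
\dot W=ie^{i\phi}\ip{w}{\xi},\qquad \dot\xi=-w\,{\rm Im}(e^{-i\phi}W).
\label{slow}
\end{equation}
This is a real linear system for $({\rm Re}\,W,{\rm Im}\,W,\xi)$. Its matrix is
antisymmetric and bounded, with nonzero entries $\pm w_i\cos\phi$ and
$\pm w_i\sin\phi$.

{\it Averaging.} Let $\dot U_1=A_1U_1$ and $\dot U_2=A_2U_2$, with $A_1,A_2$
antisymmetric and $U_1(0)=U_2(0)=1$. Put $I(\tau)=\int_0^\tau(A_1-A_2)\,d\tau'$.
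Then
\begin{equation}
\frac{d}{d\tau}(U_2^{-1}U_1)=U_2^{-1}(A_1-A_2)U_1
=\frac{d}{d\tau}(U_2^{-1}IU_1)+U_2^{-1}(A_2I-IA_1)U_1 .
\label{ident}
\end{equation}
Since $U_1$ and $U_2$ are orthogonal, integration gives
\begin{equation}
|U_1-U_2|\le\max|I|\,\Big(1+\int_0^L(|A_1|+|A_2|)\,d\tau\Big).
\label{average}
\end{equation}
We apply this to (\ref{slow}) with $A_2=0$. Equation (\ref{main}) will follow if
$\int_0^\tau we^{i\phi}d\tau'=O(\delta^{1/2})$. Replacing $w$ by the fixed smooth
function $w_0$ changes this integral by $O(\delta)$. With $r=1/\gamma$ we have
$\dot\phi=\kappa/r$, and so
\begin{equation}
\int_0^\tau w_0e^{i\phi}d\tau'
=\Big[-i\,\frac{w_0r}{\kappa}\,e^{i\phi}\Big]_0^\tau
+i\int_0^\tau\frac{d}{d\tau'}\Big(\frac{w_0r}{\kappa}\Big)e^{i\phi}d\tau' .
\label{parts}
\end{equation}
This is bounded by a constant times $\max r+\int_0^L|\dot r|\,d\tau$.

{\it The variation of $1/\gamma$.} Since $r^2=1-\beta^2$, (\ref{close}) gives
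$\max r=O(\delta^{1/2})$. It also gives $d^2(r^2)/d\tau^2\le2c^2$ for some
positive $c=O(\delta^{1/2})$. We now use a variant of Glaeser's inequality
\cite{Gla}. The last bound says that
\[
r\ddot r\le c^2-\dot r^2 ,
\]
so $\dot r$ is strictly decreasing wherever $|\dot r|>c$. Consequently the set
where $\dot r>c$ is an initial subinterval of $[0,L]$, and the set where
$\dot r<-c$ is a final subinterval. On each of these $r$ is monotonic. Hence
\begin{equation}
\int_0^L|\dot r|\,d\tau\le cL+2\max r=O(\delta^{1/2}),
\label{variation}
\end{equation}
and (\ref{main}) is proved.

{\it Optimality.} Both examples are in four dimensional Minkowski space, with
$t=(1,\beta n)$ and $\beta$ constant. First let $n=n_0$ describe a small circle,
so that $\N$ is a helix and $\kappa,w$ are nonzero constants. Here $\delta$ is of
order $\gamma^{-2}$. Equation (\ref{abxi}) is a uniform rotation of $(a,b,\xi)$
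about the axis $(w,0,\gamma\kappa)$, with frequency $(w^2+\gamma^2\kappa^2)^{1/2}$.
If the spin starts at $(0,0,1)$, then after half a turn
\[
a=\frac{2\gamma\kappa w}{w^2+\gamma^2\kappa^2},
\]
which is of order $\delta^{1/2}$. So the rate in (\ref{main}) is attained.

Next take $\gamma=j$ for a large integer $j$, and define $n$ on $[0,\pi]$ by
(\ref{frame}) with $\kappa=1$ and $w=2\cos j\tau$. By (\ref{average}) the frames
converge uniformly, as $j\to\infty$, to the frame with $w=0$. The timelike curves
therefore converge in $C^2$ to a circular null orbit, and their third derivatives
stay bounded. But now $\phi=j\tau$ and $we^{i\phi}=1+e^{2ij\tau}$. By
(\ref{average}) again, the solutions of (\ref{slow}) converge to those of
\[
\dot W=i\xi,\qquad \dot\xi=-{\rm Im}\,W .
\]
A spin which starts with $\xi=1$ ends, in the limit, with $\xi=-1$. This is
ordinary magnetic resonance, and it completes the proof of Result \ref{limit}.

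The conclusion can be put in a form which does not refer to a frame. Suppose that
$\C\to\N$ and that $(a,b,\xi)$ converges at some value of $\tau$. From
(\ref{spin}),
\begin{equation}
\sqrt{t\cdot t}\;s\to a\,l,\qquad t\wedge s\to l\wedge v,
\end{equation}
where $v$ is the polarisation vector with components $(b,\xi)$. The limit of a
spin is thus, covariantly, a pair $(a,v)\in\mathbb R\oplus P_\tau$. Let
$R_\theta$ be the rotation $Z\to e^{-i\theta}Z$ in the plane of the longitudinal
direction and the acceleration. Result \ref{limit} shows that every limit point of
the Fermi transport maps from $0$ to $L$ has the form
\begin{equation}
(1\oplus K)\,R_\theta .
\label{limits}
\end{equation}
Every $\theta$ occurs. Indeed, for constant $\beta$ near $1$, take the curve whose
tangent in its own parallel frame is $l^0(1,\beta n_0)$. Then
$\phi(L)=\gamma\int_0^L\kappa_0\,d\tau$ increases continuously to infinity as
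$\beta\to1$.

Fermi transport therefore has a circle of limit points. Exactly one of them,
$\theta=0$, preserves the longitudinal component of every spin, and {\it this
limit is $K$ transport}. The limit $\theta=\pi$ reverses the longitudinal
component and reflects the polarisation along the acceleration. It is of the same
orientation reversing type as the map between two distinct null directions found
in \cite{SN}.

\section{Transport through Geodesic Points}

We now allow $\dot l\wedge l$ to vanish at finitely many points of $\N$, to order
at most $p$. This covers every compact analytic null curve in an analytic
space-time, other than a geodesic. Equation (\ref{K}) is undefined at these points.
However, $\dot n_0$ is a polynomial in $\tau$ times a smooth nowhere vanishing
vector. We can therefore write $\dot n_0=\kappa_0e_0$, with $e_0$ a smooth unit
vector and $\kappa_0$ a smooth function which may change sign. Equations
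(\ref{frame}) define smooth $f_{0i}$ and $w_0$ as before. The frame $e_0,f_{0i}$
is $K$ transported between the zeros and is smooth across them. So $K$ transport
extends to the whole curve by continuity. Fermi transport selects this extension.

\begin{result}\label{inflect}
For such a curve $\N$, let $(a,b,\xi)$ be the components of $\Sigma$ along
$n_0,e_0,f_{0i}$, and put $\phi=\int_0^\tau\gamma\kappa_0\,d\tau'$. Then
(\ref{main}) holds with the error $O(\delta^{1/2})$ replaced by
\begin{equation}
O\Big(\delta^{1/(2p+2)}+\delta\int_0^L\gamma\,d\tau\Big).
\label{error}
\end{equation}
\end{result}

Equations (\ref{close}), (\ref{Thomas}) and (\ref{variation}) did not require
$\kappa\ne0$. Replacing $n$ by $n_0$ in (\ref{Thomas}) changes the antisymmetric
generator by $O(\gamma\delta)$. By the first equality in (\ref{ident}), it changes
the solution by $O(\delta\int\gamma\,d\tau)$. After this replacement (\ref{abxi})
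and (\ref{slow}) hold with $\kappa_0$ and $w_0$, and we need only estimate
$\int_0^\tau w_0e^{i\phi}d\tau'$.

The points within distance $\epsilon$ of a zero contribute $O(\epsilon)$. On the
remaining intervals, the maximum and the total variation of $1/\kappa_0$ are both
$O(\epsilon^{-p})$. By (\ref{parts}) and (\ref{variation}), these intervals
contribute $O(\delta^{1/2}\epsilon^{-p})$. Choosing
$\epsilon=\delta^{1/(2p+2)}$ proves Result \ref{inflect}.

Consider a smooth family $x+\varepsilon y+O(\varepsilon^2)$ which is timelike to
first order, so that $l\cdot\dot y>0$. Then $\delta=O(\varepsilon)$ and
$\gamma=O(\varepsilon^{-1/2})$, and the error (\ref{error}) tends to zero.

Some restriction on the manner of approach is needed here. For $d=4$ take the
curves (\ref{Ycurve}) with $\dot Y=(\tau,\mu)$ and $-1\le\tau\le1$. For $\mu=0$
the extended law leaves the labels unchanged. For $\mu\ne0$, $K$ is the rotation
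which takes $(-1,\mu)$ to $(1,\mu)$, and this tends to $-1$ as $\mu\to0$. By
Result \ref{limit}, timelike curves which follow the curves with $\mu\ne0$ closely
enough will therefore reverse $\xi$.

\section{Approach to a Null Geodesic}

It was observed in \cite{SN} that $K$ transport along a narrow helix does not tend
to parallel transport, and that null directions have no Lorentz invariant notion
of nearness. One might still hope to find a better behaved law by giving up
locality, or by introducing a length scale. The second observation can be turned
into a proof that this is impossible. In this section we compare polarisation
vectors on neighbouring curves in Minkowski space through their representatives
with $v^0=0$.

\begin{result}\label{nogo}
Let $T$ assign a linear map between the end polarisation spaces to each segment in
Minkowski space. Assume only that $T$ is covariant under proper orthochronous
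Lorentz transformations. There are two families of segments which converge in
$C^\infty$ to the same null geodesic, and on which $T$ cannot converge to the same
invertible map. If $T$ preserves lengths, the distance between its values on the
two families tends to $2$, the largest possible value.
\end{result}

Use Cartesian coordinates $(x^0,x^1,x^2,x^3)$, and set any further coordinates to
zero. With $\rho=\sqrt{1-\varepsilon^2}$, take the two null helices of opposite
handedness
\begin{equation}
x^\pm(\tau)=(\tau,\ \varepsilon\cos\tau,\ \pm\varepsilon\sin\tau,\ \rho\tau),
\qquad 0\le\tau\le\pi/2 .
\end{equation}
As $\varepsilon\to0$ both converge to the geodesic $(\tau,0,0,\tau)$. Let $H$ be
the boost along $x^3$ with Lorentz factor $1/\varepsilon$. The helices are the
images under $H$ of the circular orbits
$\varepsilon(\tau,\cos\tau,\pm\sin\tau,0)$. These orbits are interchanged by the
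rotation $Q$ through $\pi$ about the $x^1$ axis. Hence the proper orthochronous
transformation $\Lambda=HQH^{-1}$ takes $x^+$ to $x^-$.

We compute the maps $\Lambda_\tau$ which it induces on polarisation vectors. Put
\[
E^\pm=(0,\cos\tau,\pm\sin\tau,0),\qquad
G^\pm=H\partial_3-\frac{\rho}{\varepsilon}\,l^\pm
=(0,\rho\sin\tau,\mp\rho\cos\tau,\varepsilon).
\]
These are orthonormal polarisation vectors on $x^\pm$. Since
$Q\partial_3=-\partial_3$, the map $\Lambda_\tau$ takes $E^+$ to $E^-$ and the
class of $G^+$ to that of $-G^-$. It fixes any further directions. Letting
$\varepsilon\to0$, we read off that $\Lambda_0\to1$ and $\Lambda_{\pi/2}\to D$.
Here $D$ is $-1$ on the $x^1x^2$ plane and $+1$ on the further directions.

Covariance says that $T^-=\Lambda_{\pi/2}T^+\Lambda_0^{-1}$. A common limit $T_0$
would obey $T_0=DT_0$, and so could not be invertible. If $T$ preserves lengths,
then $T^+-T^-=(1-D)T^++o(1)$, whose norm tends to $2$. This proves Result
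\ref{nogo}.

\section{Concluding Discussion}

We have arrived at $K$ transport in two independent ways. It is the only
sufficiently regular covariant law without a length scale. It is also what remains
of Fermi transport at the speed of light, once a single rapid rotation is removed.
The first statement excludes all smooth, scale free corrections by curvature or by
higher derivatives of the curve. The second gives the law a mechanical meaning. In
four dimensions, an ultrarelativistic gyroscope precesses about an axis which is
$K$ transported, and this axis, together with the orientation, determines $K$.

The hypotheses of Result \ref{unique} are needed. For $d=4$ one can add to
(\ref{K}) a rotation at a constant rate per unit pseudo-arclength. This law obeys
(a), (b) and (d), but it contains a dimensionful constant. Rytov's law for light
in a bent optical fibre (see \cite{MO}) does reduce to parallel transport on
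straight rays. It escapes Results \ref{unique} and \ref{nogo} because it uses the
rest frame of the medium.

The helix of section 4 explains the singular geodesic limit. The spin turns about
the axis $(w,0,\gamma\kappa)$ in the frame $n,e,f_1$. When $\gamma\kappa\ll|w|$
this axis is the direction of motion. The rotation then just undoes the twisting
of the frame, and we recover parallel transport. When $\gamma\kappa\gg|w|$ the axis
is the binormal, and we recover $K$ transport. The limits $\kappa\to0$ and
$\gamma\to\infty$ do not commute, and Result \ref{nogo} shows that no covariant law
on null curves can reconcile them.

Our results concern polarisation vectors only. We have not classified laws for
arbitrary tangent vectors, or the laws at the critical exponent $\alpha=1/2$. Nor
have we treated curves whose acceleration vanishes to infinite order.

\end{document}
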